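\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\renewcommand\P{{\mathbb P}}
\newcommand\Rat{\mathrm{Rat}}
\newcommand\cB{{\mathcal B}}
\newcommand\cS{{\mathcal S}}
\newcommand\cW{{\mathcal W}}

\begin{document}

\title[Sharing the maximal measure with a non-iterate]{RATIONAL FUNCTIONS SHARING THEIR MEASURE OF MAXIMAL ENTROPY WITH A NON-ITERATE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of $f\in\Rat_d$ that share their measure of maximal entropy with a function other than an iterate. For $d\geq3$, Ye showed that it lies in countably many proper subvarieties, and by work of Pakovich it lies in finitely many. We show that it is itself Zariski closed, of codimension exactly $d-1$ for odd $d$ and $d-2$ for even $d$. We identify its largest components, and we describe it completely in prime degree; there is also a complete answer in degree $2$. Outside a set of dimension at most $d/3+4$, the equality $\mu_g=\mu_f$ forces $g=\sigma\circ f^n$ with $\sigma\in PSL_2(\C)$, and this bound is attained whenever $6\mid d$. Finally, the semigroup of functions with measure $\mu_f$ is semicontinuous in every algebraic family of non-exceptional functions.
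\end{abstract}

\maketitle

\section{Introduction}

A rational function $f:\P^1\to\P^1$ over $\C$ of degree $d\geq2$ has exactly one invariant probability measure $\mu_f$ of entropy $\log d$. Its support is the Julia set $J_f$, and it is the only non-atomic probability measure with $f^*\mu_f=d\mu_f$; see \cite{Ly} and \cite{FLM}.

Write $M_f$ for the semigroup of rational functions $g$ of degree $\geq2$ with $\mu_g=\mu_f$, and $\Sigma_f$ for the group of M\"obius transformations preserving $\mu_f$. We call $f$ {\bf exceptional} if it is a Latt\`es map or is conjugate to $z^{\pm d}$ or to a Chebyshev polynomial up to sign. For a non-exceptional polynomial $f$ there is a polynomial $p$ with
\begin{equation}\label{poly}
M_f=\{\sigma\circ p^n\mid \sigma\in\Sigma_f,\ n\geq1\};
\end{equation}
see \cite{SS} and \cite[Corollary 3.2]{Ye}.

\medskip
The rational functions of degree $d$ form a variety $\Rat_d$ of dimension $2d+1$. For $d\geq3$, put
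$$\cB_d=\{f\in\Rat_d\mid M_f\neq\{f,f^2,f^3,\dots\}\}.$$
Ye \cite[Theorem 1.2]{Ye} proved that $\cB_d$ is contained in countably many proper subvarieties, and asked whether finitely many suffice. They do, by work of Pakovich recalled below. Our subject is the set $\cB_d$ itself. It contains the exceptional functions, and it contains the set $\cS_d$ of those $f$ for which $f\circ\Sigma\subset\Sigma\circ f$ for some nontrivial finite group $\Sigma\subset PSL_2(\C)$.

\begin{theorem}\label{main}
For every $d\geq3$, the set $\cB_d$ is Zariski closed in $\Rat_d$. Its codimension is $d-2$ for even $d$ and $d-1$ for odd $d$. Up to a subset of smaller dimension, it consists of
\begin{itemize}
\item the conjugates of even functions, when $d$ is even;
\item the conjugates of odd functions, when $d\geq5$ is odd;
\item the conjugates of odd functions and the functions with only two critical points, when $d=3$.
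\end{itemize}
If $d$ is prime, then $\cB_d$ is exactly the union of $\cS_d$ and the set of exceptional functions.
\end{theorem}

In degree $2$ there is always an involution $\sigma_f$ with $f\circ\sigma_f=f$. Here we can list all the functions for which the conclusion of Ye's theorem fails.

\begin{theorem}\label{quadratic}
For $f\in\Rat_2$, the following are equivalent:
\begin{itemize}
\item $M_f=\{f^n,\ \sigma_f\circ f^n\mid n\geq1\}$.
\item $f$ is non-exceptional, commutes with no nontrivial M\"obius transformation, and maps its two critical values to different points.
\end{itemize}
\end{theorem}

These results rest on two further theorems. The first gives the closedness of $\cB_d$. It also answers the analogue of Ye's question in any algebraic family.

\begin{theorem}\label{families}
Let $d\geq2$. On the non-exceptional part of $\Rat_d$, the number of elements of $M_f$ of any given degree is Zariski upper semicontinuous in $f$.

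Moreover, an irreducible subvariety $X\subset\Rat_d$ that contains a non-exceptional function has a nonempty Zariski open subset $X^\circ$ with the following property. For $f\in X^\circ$ and every non-exceptional $f_0\in X$, there is an injective homomorphism $M_f\to M_{f_0}$ that preserves degrees and sends $f$ to $f_0$. It is an isomorphism if $f_0\in X^\circ$.
\end{theorem}

The second shows that M\"obius symmetries account for all of $M_f$, except on a much smaller set. Recall that $f$ is {\bf indecomposable} if it is not a composition of two functions of degree $\geq2$.

\begin{theorem}\label{mobius}
Let $d\geq2$, and let $\cW_d$ be the set of $f\in\Rat_d$ for which the equality
\begin{equation}\label{standard}
M_f=\{\sigma\circ f^n\mid\sigma\in\Sigma_f,\ n\geq1\}
\end{equation}
fails. Then
\begin{itemize}
\item $\cW_d$ contains no indecomposable non-exceptional function;
\item $\cW_d$ is constructible and $\dim\cW_d\leq d/3+4$, with equality whenever $6\mid d$.
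\end{itemize}
\end{theorem}

The bound is attained by a family obtained from Ye's construction \cite[Theorem 1.1]{Ye}, which starts from a solution of $T\circ R=T\circ S$.

\medskip
Finally, the same method describes $M_f$ for every non-exceptional $f$, as a combination of (\ref{poly}) with Ye's construction.

\begin{theorem}\label{normal}
Let $f$ be non-exceptional. There are a finite group $\Gamma\subset PSL_2(\C)$ and rational functions $p,T,R_1,\dots,R_k$, with $\deg p\geq2$, such that
\begin{equation}\label{data}
p\circ\Gamma=\Gamma\circ p,\qquad T\circ R_1=\cdots=T\circ R_k\ \text{ is an iterate of }p,
\end{equation}
and $M_f$ is the union of a finite set and of
\begin{equation}\label{form}
\{R_i\circ\gamma\circ p^n\circ T\mid 1\leq i\leq k,\ \gamma\in\Gamma,\ n\geq0\}.
\end{equation}
Conversely, for any data satisfying (\ref{data}), the functions (\ref{form}) have a common measure of maximal entropy.
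\end{theorem}

For composite $d$ we do not list the components of $\cB_d$ of dimension at most $d/3+4$. Such a list would involve the rational solutions of $T\circ R=T\circ S$, which are classified for polynomial $T$ \cite{AZ} but, as far as we know, not in general.

\medskip
\noindent{\bf Historical background and related results.}
Levin \cite{Le} and Levin--Przytycki \cite{LP} showed that non-exceptional functions have the same measure exactly when suitable iterates satisfy $F\circ F=F\circ G$ and $G\circ F=G\circ G$; see \cite{Ye}. Pakovich \cite{P3} deduced that, after passing to iterates, any finite set of such functions arises from Ye's construction.

For $d\geq4$, Pakovich \cite{P5} answered Ye's question by proving (\ref{standard}) for functions with $2d-2$ distinct critical values. These functions are indecomposable, so the first part of Theorem \ref{mobius} extends his formula. He treated decompositions of iterates of general functions of degrees $2$ and $3$ in \cite{P6}; for a Zariski open form of Ye's theorem in all degrees, see Zhang \cite{Zh}. These results place $\cB_d$ inside a proper subvariety. They do not give its dimension or show that it is closed.

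DeMarco and Mavraki \cite[Theorem 1.7]{DM} recently proved that, for two fixed degrees, the non-exceptional pairs $(f,g)$ with $\mu_f=\mu_g$ form a closed subvariety. For $\cB_d$ one must handle all degrees of $g$ at once, and must show that a non-iterate cannot specialize to an iterate. For functions commuting with an iterate of $f$, see also \cite{Be} and \cite{P7}.

Besides standard facts, we use the following three theorems.

\begin{theorem}[Levin {\cite[Theorem 1]{Le}}]\label{levin}
Let $f$ be non-exceptional and let $D$ be a disc centered on $J_f$. Consider a family of holomorphic maps $h:D\to\P^1$, each with $h^*\mu_f$ a positive multiple of $\mu_f|_D$. If the family is normal and has no constant limit function, then it is finite.
\end{theorem}

\begin{theorem}[Pakovich {\cite[Theorem 1.2]{P1}}]\label{pak}
If $h$ is non-exceptional, then every nonconstant rational function commuting with $h$ has the form $X\circ h^n$, $n\geq0$, with $\deg X$ bounded in terms of $\deg h$.
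\end{theorem}

Let $\zeta(h)$ be the number of grand orbits of $h$ that contain a non-preperiodic critical point.

\begin{theorem}[Levin--Shen--van Strien {\cite[Theorems 2.1 and 3.2]{LSS}}]\label{lss}
Suppose that $h\in\Rat_d$ is not a flexible Latt\`es map. The functions near $h$ that have the same critical multiplicities as $h$, and satisfy all its critical orbit relations, lie in a complex submanifold of dimension $\zeta(h)+3$.
\end{theorem}

We also recall some properties of exceptional functions; see \cite{Mi}. In $\Rat_d$ they form a Zariski closed set, of dimension $4$ if $d$ is a square and $3$ otherwise. Of two semiconjugate functions, one is exceptional if and only if the other is. For exceptional $f$, the semigroup $M_f$ contains functions of degrees $4$ and $9$, so $f\in\cW_d$.

\medskip
\noindent{\bf Outline of article.}
Section 2 attaches a group to $f$ and proves Theorem \ref{normal}. Section 3 makes the description of $M_f$ uniform in $f$ and proves Theorem \ref{families}. Theorem \ref{mobius} is proved in Section 4 by counting critical orbits. Theorems \ref{main} and \ref{quadratic} follow in Section 5.

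\section{The semigroup $M_f$ and a tower of function fields}

Throughout this section $f\in\Rat_d$ is fixed and non-exceptional. We construct the objects used in the rest of the article, and then prove Theorem \ref{normal}.

\subsection{A finiteness property}
Put $E_f=M_f\cup\Sigma_f$. This is the semigroup of nonconstant $g$ with $g^*\mu_f=(\deg g)\mu_f$. Pullback of measures is injective, so
\begin{equation}\label{two}
\text{if two of $g$, $h$, $g\circ h$ lie in $E_f$, then so does the third.}
\end{equation}
Let $C_f\subset E_f$ consist of the nonconstant functions commuting with some iterate of $f$. The next proof is the rescaling argument of \cite{Le} and \cite{LP}.

\begin{prop}\label{finite}
For each $m\geq1$ there are finitely many $g_i\in E_f$ such that every element of $E_f$ has the form $g_i\circ f^{mn}$ with $n\geq0$.
\end{prop}

\proof
Replacing $m$ by a multiple, we may assume that $f^m$ has a repelling fixed point. Let $\chi:D\to D$ be the inverse branch fixing it, on a disc so small that $d^m\mu_f(D)<1/2$. Given $g\in E_f$, choose $n\geq0$ with $a=d^{-mn}\deg g\in[1,d^m)$, and put $h_g=g\circ\chi^n$. Then $h_g^*\mu_f=a\mu_f$ on $D$, so $\mu_f(h_g(D))<1/2$.

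Choose $\epsilon>0$ such that every spherical disc of radius $\epsilon$ has mass less than $1/4$. Each $h_g$ then omits three points at mutual distances $\geq\epsilon$, so the family $\{h_g\}$ is normal. Since $\mu_f$ has continuous local potentials, convergence to a constant would force $h_g^*\mu_f\to0$, whereas $a\geq1$. By Theorem \ref{levin}, the family is finite. Finally, $g\circ\chi^n=g'\circ\chi^{n'}$ with $n\leq n'$ gives $g'=g\circ f^{m(n'-n)}$. \qed

\medskip
In particular, $E_f$ has finitely many elements of each degree. Let $g\in E_f$. By the pigeonhole principle there are $i<j$ with $f^j\circ g=f^i\circ g\circ f^{j-i}$, which says that $f^i\circ g\in C_f$. Also, $g$ and $g\circ f$ commute with the same iterates of $f$. So Proposition \ref{finite} gives an integer $s\geq1$ such that
\begin{equation}\label{s}
f^s\circ E_f\subset C_f,\quad\text{and every element of $C_f$ commutes with $f^s$.}
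\end{equation}
For $g\in C_f$, the pigeonhole principle with $m=s$ gives $g^j=g^i\circ f^{sn}$ for some $i<j$ and $n\geq0$. Hence
\begin{equation}\label{power}
g^{j-i}=f^{sn}.
\end{equation}

\subsection{The group $G$}\label{group}
Take elements $z_n$, $n\in\Z$, transcendental over $\C$, with $f(z_n)=z_{n-1}$. Put $K_n=\C(z_n)$ and $\Omega=\bigcup_nK_n$. Each $g\in C_f$ defines an endomorphism $g^*$ of $\Omega$ over $\C$ by
$$g^*z_{sn}=g(z_{sn}),\qquad n\in\Z.$$
The map $g\mapsto g^*$ is injective and reverses composition. The automorphism $\tau=f^*$ sends each $z_n$ to $z_{n-1}$. By (\ref{power}) and Proposition \ref{finite},
$$G=\{\tau^{sn}g^*\mid g\in C_f,\ n\in\Z\}$$
is a group, in which $\langle\tau^s\rangle$ is central and of finite index. (The quotient is a version of the finite group introduced by Pakovich in \cite{P2}.)

The formula $\deg(\tau^{sn}g^*)=d^{sn}\deg g$ defines a homomorphism $G\to\Q_{>0}$. Its kernel $\Gamma$ is finite. Its image contains $d^\Z$ with some finite index $l$, so it is generated by an integer $e$ with $e^l=d$. Fix $\psi\in G$ of degree $e$, and put
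$$G^+=\{\alpha\in G\mid\deg\alpha\geq1\}=\bigcup_{n\geq0}\psi^n\Gamma.$$

Let $L$ be the compositum of the fields $\alpha K_0$, $\alpha\in G^+$. Since $\alpha\tau K_0\subset\alpha K_0$, the finitely many $\alpha$ with $1\leq\deg\alpha<d$ suffice. Thus $K_0\subset L\subset K_m$ for some $m$, and $L=\C(w)$ by L\"uroth's theorem. For $\alpha\in G^+$ we have $\alpha L\subset L$, so $\alpha w=F_\alpha(w)$ for a rational function $F_\alpha$. The map $\alpha\mapsto F_\alpha$ reverses composition. It is injective, because an automorphism commuting with $\tau^s$ is determined by its restriction to $K_0$.

Computing $[L:K_{-1}]$ through $K_0$ and through $\tau L$ gives $\deg F_\tau=d$. Some positive power of each $\alpha$ is a power of $\tau$, so $\deg F_\alpha=\deg\alpha$ in general. We may therefore identify $\Gamma$ with a finite subgroup of $PSL_2(\C)$. Writing $p=F_\psi$ and $F=F_\tau$, we have
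\begin{equation}\label{pF}
p\circ\Gamma=\Gamma\circ p,\qquad F\circ\Gamma=\Gamma\circ F,\qquad F\in\Gamma\circ p^l.
\end{equation}
If $z_0=X(w)$, then $X\circ F=f\circ X$. In particular, $F$ is non-exceptional.

\medskip
{\bf Proof of Theorem \ref{normal}.}
Let $u_1,\dots,u_k$ be the solutions in $\Omega$ of $f^s(u)=z_{-s}$. Choose a multiple $j$ of $s$ such that they all lie in $K_j$, and put $v=\tau^{-j}w$. Then $K_j\subset\C(v)$, so $u_i=R_i(v)$ for rational functions $R_i$. Since $\tau^j$ is central, $\alpha v=F_\alpha(v)$ for $\alpha\in G^+$.

Choose a positive multiple $m$ of $s$ with $v\in K_{m-s}$ and $\tau^m=\psi^{lm}$. Write $v=T(z_m)$, so that $T$ is a rational function of $f^s$. Then
$$T(R_i(v))=T(u_i)=T(z_0)=\tau^mv=p^{lm}(v).$$
Together with (\ref{pF}), this proves (\ref{data}).

Let $g\in M_f$ have degree at least $d^m$. By (\ref{s}), $f^s(g(z_m))=\alpha z_{-s}$ with $\alpha=(f^s\circ g)^*\tau^{-m-s}\in G^+$. Hence $g(z_m)=\alpha u_i$ for some $i$, that is, $g=R_i\circ F_\alpha\circ T$. So $g$ belongs to (\ref{form}).

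It remains to prove the converse statement, which also shows that all of (\ref{form}) lies in $M_f$. Given (\ref{data}), each $\gamma\in\Gamma$ commutes with an iterate of $p$, and so preserves $\mu_p$. The measure $\nu=T^*\mu_p/\deg T$ satisfies $R_i^*\nu=(\deg R_i)\mu_p$. Therefore $g^*\nu=(\deg g)\nu$, and $\mu_g=\nu$, for every $g$ in (\ref{form}). \qed

\section{Rational functions with identical measure in families}

We now let $f$ vary. We show that a single identity, depending only on $d$, defines $E_f$, and we deduce Theorem \ref{families}.

\subsection{A uniform description of $E_f$}
Compare the following lemma with the bounds for left factors of iterates in \cite{P4}.

\begin{lemma}\label{depth}
For each $r\geq1$ there is $c(r)$, independent of $f$, such that every field $A$ with $K_0\subset A\subset\Omega$ and $[A:K_0]\leq r$ lies in $K_{c(r)}$.
\end{lemma}

\proof
Let $n$ be minimal with $A\subset K_n$. For $0\leq j\leq n$, the field $A_j=\tau^j(AK_j)$ has degree at most $r$ over $K_0$. It lies in $K_{n-j}$ but not in $K_{n-j-1}$, so these $n+1$ fields are distinct. If $x$ is a branch point of some $A_j/K_0$, then $|f^{-n}(x)|\leq(1-1/r)d^n$. By the Riemann--Hurwitz formula there are fewer than $2r$ such points. The $A_j$ therefore correspond to distinct subgroups of index at most $r$ in a free group of rank $2r-1$. Take $c(r)$ to be the number of such subgroups. \qed

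\begin{theorem}\label{uniform}
For each $d\geq2$ there is $N\geq d$ such that, for every non-exceptional $f\in\Rat_d$,
\begin{itemize}
\item a nonconstant $g$ lies in $E_f$ if and only if $f^N\circ g$ commutes with $f^N$;
\item every $g\in E_f$ has the form $g_0\circ f^n$ with $g_0\in E_f$, $\deg g_0\leq N$ and $n\geq0$.
\end{itemize}
\end{theorem}

\proof
First we bound $\Gamma$. If $|\Gamma|>60$, then $\Gamma$ is cyclic or dihedral, and has a characteristic cyclic subgroup of order $q\geq|\Gamma|/2$. In a suitable coordinate, (\ref{pF}) gives $F(\omega z)=\omega^aF(z)$ with $\omega$ of order $q$. Since $F$ is not a monomial, it has a zero or a pole in $\C^*$, and hence $q$ zeros or $q$ poles. So $q\leq d$. In all cases,
$$[G:\langle\tau\rangle]=l|\Gamma|\leq d\max(60,2d).$$
Thus there is $s_0$, depending only on $d$, such that all conjugates of $\tau^{s_0}$ lie in $\langle\tau\rangle$. Conjugation preserves degrees, so $\tau^{s_0}$ is central, and all of $C_f$ commutes with $f^{s_0}$. By Theorem \ref{pak}, every element of $C_f$ is $X\circ f^n$ with $\deg X\leq b$, where $b$ depends only on $d$.

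Second, let $E^k_f$ be the set of nonconstant $g$ such that $f^k\circ g$ commutes with $f^{s_0}$. These sets increase with $k$. By (\ref{two}) and (\ref{s}), they equal $E_f$ for $k\geq s$. Let $g\in E_f^k$ and write $f^k\circ g=X\circ f^n$ as above. The element $u=g(z_n)$ satisfies $f^k(u)=X(z_0)$. By Lemma \ref{depth}, $u\in K_c$ with $c=c(d^k)$. So if $n>c$, then $g$ is a rational function of $f^{n-c}$. Whether or not $n>c$, we obtain
\begin{equation}\label{bounded}
g=g_0\circ f^j,\qquad j\geq0,\qquad \deg g_0\leq b\,d^{c(d^k)}.
\end{equation}
Note that $g$ and $g_0$ belong to the same sets $E^i_f$.

Third, let $Y_k$ be the set of non-exceptional $f\in\Rat_d$ with $E_f^k\neq E_f^{k-1}$. By (\ref{bounded}), this condition can be tested on functions of bounded degree, so $Y_k$ is constructible. If $g\in E_f^{k+1}\setminus E_f^k$, then $f\circ g\in E_f^k\setminus E_f^{k-1}$. So the $Y_k$ decrease, and their Zariski closures are eventually equal to a fixed closed set $Z$. Each $Y_k$ contains a dense open subset of $Z$, and $\bigcap_kY_k=\emptyset$. By Baire's theorem, $Z$ is empty.

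Hence $E_f=E_f^k$ for some $k$ depending only on $d$. Any sufficiently large multiple $N$ of $s_0$ has the two properties. \qed

\medskip
{\bf Remark.} The last step gives no explicit value of $N$.

\subsection{Specialization}
In the next lemma, limits are taken in the classical topology, and $\Rat_1=PSL_2(\C)$. The first part uses the fact that degeneration creates atoms, as in \cite{De}. The second uses the motion of repelling cycles, as in the proof of Epstein's immersion theorem in \cite[Proposition 4.1]{Ye}.

\begin{lemma}\label{limit}
Let $f_i\to f$ in $\Rat_d$, with $f$ non-exceptional, and let $g_i,h_i\in E_{f_i}\cap\Rat_k$. Then a subsequence of $g_i$ converges in $\Rat_k$ to an element of $E_f$. If $g_i$ and $h_i$ converge to the same limit, then $g_i=h_i$ for large $i$.
\end{lemma}

\proof
Pass to a subsequence along which $g_i$ converges in $\P^{2k+1}$ to $(HP:HQ)$, where $H,P,Q$ are forms and $P,Q$ are coprime. Put $g=P/Q$, and suppose that $H$ has a zero $a$. Let $D$ and $D'$ be small closed discs about $a$ and $g(a)$. By Rouch\'e's theorem, $g_i(D)\supset\P^1\setminus D'$ for large $i$. Hence
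$$k\mu_{f_i}(D)=g_i^*\mu_{f_i}(D)\geq1-\mu_{f_i}(D').$$
Since $\mu_{f_i}\to\mu_f$ weakly \cite{Ma}, we get $k\mu_f(D)+\mu_f(D')\geq1$. This is false for small discs, as $\mu_f$ has no atoms. So $H$ is constant and $g\in\Rat_k$. The $f_i$ are eventually non-exceptional, and the identity of Theorem \ref{uniform} passes to the limit. Thus $g\in E_f$.

Now suppose that $g_i$ and $h_i$ both tend to $g$. Put $\Phi=f^N$ and $\Phi_i=f_i^N$. Let $x$ be a repelling fixed point of some $\Phi^n$ at which $\Phi\circ g$ is not critical. Since $\Phi\circ g$ commutes with $\Phi$, the point $\Phi(g(x))$ is also a repelling fixed point of $\Phi^n$. Moreover, $\Phi$ is not critical at $g(x)$. So $y=g(x)$ is a simple solution of $\Phi^{n+1}(y)=\Phi(y)$.

Choose fixed points $x_i\to x$ of $\Phi_i^n$. Both $g_i(x_i)$ and $h_i(x_i)$ solve $\Phi_i^{n+1}(y)=\Phi_i(y)$ and tend to $g(x)$. They are therefore equal for large $i$. There are infinitely many choices of $x$, and two functions of degree $k$ that agree at $2k+1$ points coincide. \qed

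\medskip
{\bf Proof of Theorem \ref{families}.}
Fix a non-exceptional $f$. We claim that for $f'$ close to $f$ there is an injective homomorphism $\iota:E_{f'}\to E_f$ that preserves degrees and sends $f'$ to $f$.

For $\deg g\leq N^2$, let $\iota(g)$ be the nearest element of $E_f$ of the same degree. By Lemma \ref{limit} and continuity of composition, if $f'$ is close enough to $f$, then $\iota$ is well defined and injective, $\iota(f')=f$, and $\iota(h\circ g)=\iota(h)\circ\iota(g)$ whenever $\deg(h\circ g)\leq N^2$. Each element of higher degree is uniquely $g\circ f'$ with $g\in E_{f'}$, and we set $\iota(g\circ f')=\iota(g)\circ f$ recursively. The extended map is injective, by induction on the degree. If $g=g_0\circ f'^{\,n}$ and $\deg h,\deg g_0\leq N$, then
$$\iota(h\circ g)=\iota(h\circ g_0)\circ f^n=\iota(h)\circ\iota(g_0)\circ f^n=\iota(h)\circ\iota(g).$$
The elements $h$ of degree at most $N$ generate $E_{f'}$, so the claim follows.

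Put $\nu_k(f)=|E_f\cap\Rat_k|$. In the non-exceptional part of $\Rat_d$, each set $\{\nu_k\geq j\}$ is constructible by Theorem \ref{uniform}, and classically closed by the claim. So it is Zariski closed there.

Let $X^\circ$ be the set of non-exceptional points of $X$ where $\nu_1+\cdots+\nu_N$ is minimal. It is Zariski open and nonempty, hence connected and dense in $X$ in the classical topology. If $f,f'\in X^\circ$ are close, the image of $\iota$ contains a generating set, so $\iota$ is an isomorphism. Connectedness gives such an isomorphism between any two points of $X^\circ$. Density and the claim give the embedding into $M_{f_0}$. \qed

\section{Rational functions not related by a M\"obius transformation}

This section contains the proof of Theorem \ref{mobius}. We keep the notation of \S\ref{group}. We first find three possible reasons for the failure of (\ref{standard}), and then count parameters for each. If $h=Y\circ X$, we call $Y$ a left factor and $X$ a right factor of $h$.

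\subsection{Three cases}

\begin{lemma}\label{stable}
Let $K_0\subset A\subset B\subset K_m$ be fields with $\tau A\subset A$ and $B=A\cdot\tau B$. Then $A=B$.
\end{lemma}

\proof
Repeated substitution gives $B=A\cdot\tau^mB$, and $\tau^mB\subset K_0$. \qed

\begin{prop}\label{cases}
If $f\in\cW_d$ is non-exceptional, then one of the following holds.
\begin{itemize}
\item[(A)] $l\geq2$.
\item[(B)] $\Gamma\neq1$, and $F=Y\circ X=Y'\circ X'$ with $\deg X=\deg X'$ and $\C(X)\neq\C(X')$.
\item[(C)] $L=K_0$, so that we may take $F=f$. Moreover, there are rational functions $H,R,S$ with $\deg R=\deg S=r\geq2$, an integer $n\geq1$, and M\"obius transformations $\sigma_0,\sigma_1,\dots$ such that
\begin{gather}
f^n=R\circ H,\qquad f\circ S=\sigma_0\circ f\circ R,\qquad\C(R,S)=\C(z),\label{C1}\\
f\circ\sigma_j=\sigma_{j+1}\circ f\ \text{ for all }j,\qquad\sigma_j\in\Gamma\ \text{ for large }j.\label{C2}
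\end{gather}
\end{itemize}
\end{prop}

\proof
Assume $l=1$. Then $L$ is the compositum of the fields $\gamma K_0$, $\gamma\in\Gamma$.

Suppose that $L\neq K_0$. By Lemma \ref{stable}, the field $B=K_0\cdot\tau L$ is smaller than $L$. So $\gamma B\neq B$ for some $\gamma\in\Gamma$. Since $\Gamma$ is normal in $G$, it preserves both $L$ and $\tau L$. Thus $B$ and $\gamma B$ are distinct intermediate fields of $\C(w)/\C(F(w))$ of the same degree. This is (B).

Suppose that $L=K_0$, and take $w=z_0$. Then $C_f=\{\gamma\circ f^n\mid\gamma\in\Gamma,\ n\geq0\}$. Choose $g\in M_f$ that is not of the form $\sigma\circ f^n$ with $\sigma\in\Sigma_f$. By (\ref{two}), it is not of this form for any M\"obius transformation $\sigma$. By (\ref{s}), $f^j\circ g\in C_f$ for large $j$, so $\deg g$ is a power of $d$. Replace $g$ by the last term of the sequence $f^j\circ g$ that is not of the form $\sigma\circ f^n$. If now $\deg g=d^n$, we have
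$$f^{j+1}\circ g=\sigma_j\circ f^{n+j+1}\qquad\text{for all }j\geq0,$$
and (\ref{C2}) follows. By L\"uroth's theorem, $\C(f^n,g)=\C(H)$ for some $H$. Write $f^n=R\circ H$ and $g=S\circ H$. Then (\ref{C1}) holds, and $r\geq2$ by the choice of $g$. \qed

\subsection{Indecomposable functions}

\begin{theorem}\label{indec}
Every indecomposable non-exceptional $f$ satisfies (\ref{standard}).
\end{theorem}

\proof
Let $m$ be minimal with $L\subset K_m$. There is no field strictly between $K_{m-1}$ and $K_m$, so $LK_{m-1}=K_m$. By Lemma \ref{stable}, $L=K_m$. Hence $F$ is conjugate to $f$ and is indecomposable. This excludes (A) and (B).

Suppose that (C) holds. Put $u=S(H(z_n))$ and $A=K_0(u)=\C(H(z_n))$. Then $[A:K_0]=r$ and
\begin{equation}\label{ueq}
f(u)=\sigma_0(f(z_0)).
\end{equation}
Let $k\geq1$ be minimal with $A\subset K_k$. As before, $AK_{k-1}=K_k$, so $r\geq d$. Thus (\ref{ueq}), an equation of degree $d$ in $u$, is irreducible over $K_0$. In particular,
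\begin{equation}\label{nolift}
\sigma_0\circ f\neq f\circ\rho\qquad\text{for all }\rho\in PSL_2(\C).
\end{equation}
So $\sigma_0\notin\Gamma$. If $j$ is the last index with $\sigma_j\notin\Gamma$, then $f\circ\sigma_j=\sigma_{j+1}\circ f=f\circ\gamma$ for some $\gamma\in\Gamma$. Hence $f$ has a nontrivial deck transformation. As $f$ is indecomposable, after conjugation $f(z)=\lambda(z^d)$ with $\lambda\in PSL_2(\C)$.

Equation (\ref{ueq}) now reads $u^d=\eta(z_0^d)$, where $\eta=\lambda^{-1}\circ\sigma_0\circ\lambda$. By (\ref{nolift}), $\eta$ does not preserve $\{0,\infty\}$. So $\eta(z^d)$ has in total $d$ or $2d$ zeros and poles in $\C^*$. They are simple, and $A/K_0$ is totally ramified over each. Since $A$ has genus zero, there are at most two of them. Hence $d=2$, and $\eta^{-1}\{0,\infty\}$ meets $\{0,\infty\}$ in exactly one point. In terms of the set $V=\lambda\{0,\infty\}$ of critical values, $|V\cap\sigma_0(V)|=1$.

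The extension $K_k=K_{k-1}(u)$ of $K_{k-1}$ is generated by a square root of $\eta(f^{k-1}(z_{k-1})^2)$, which is an even function of $z_{k-1}$. Its branch set is $V$, so $V$ is invariant under $z\mapsto-z$. By (\ref{C2}), $\sigma_0$ preserves the critical set $\{0,\infty\}$, and so commutes with $z\mapsto-z$. Thus $\sigma_0(V)$ is invariant too. But two such invariant two-point sets are equal or disjoint, a contradiction. \qed

\subsection{Counting critical orbits}
For $h$ of degree $\geq2$, let $t(h)$ be the transcendence degree over $\Q$ of its point in the moduli space. Equivalently, $t(h)$ is the least transcendence degree of an algebraically closed subfield of $\C$ over which a conjugate of $h$ is defined. We claim that
\begin{equation}\label{tzeta}
t(h)\leq\max(1,\zeta(h)).
\end{equation}
For flexible Latt\`es maps, $t(h)\leq1$. Otherwise, mark the distinct critical points $c_i$ of $h$. Let $Z$ be the smallest variety over $\overline\Q$ containing all conjugates of $(h,c_1,c_2,\dots)$; it is irreducible. Its points near $(h,c_1,c_2,\dots)$ have the critical multiplicities of $h$ and satisfy its critical orbit relations. By Theorem \ref{lss}, $\dim Z\leq\zeta(h)+3$. The image of $Z$ in moduli space thus has dimension at most $\zeta(h)$, which proves (\ref{tzeta}).

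Let $\pi:\P^1\to\P^1$ be the quotient by $\Gamma$. By (\ref{pF}) there are rational functions $\bar F$ and $\bar p$ with $\pi\circ F=\bar F\circ\pi$ and $\pi\circ p=\bar p\circ\pi$, and we have $\bar F=\bar p^{\,l}$. The critical points of $\pi$ are the fixed points of nontrivial elements of $\Gamma$. They form a finite set that $F$ maps into itself, so they are preperiodic.

\begin{lemma}\label{descent}
We have $t(f)\leq t(\bar F)$.
\end{lemma}

\proof
Suppose that $\bar F$ is defined over an algebraically closed field $k\subset\C$. The critical values of $\pi$ are preperiodic for $\bar F$, so they lie in $\P^1(k)$. After changing the generator $w$ of $L$, we may thus assume $\pi\in k(z)$. Then $F\in\C(z)$ is algebraic over $k(z)$, so $F\in k(z)$.

Write $z_0=X(w)$. Since $\tau^mL\subset K_0$ for some $m$, the field $\C(X)$ lies between $\C(F^m)$ and $\C(z)$. All such intermediate fields are defined over $k$. After conjugating $f$ we have $X\in k(z)$, and then $f\circ X=X\circ F$ gives $f\in k(z)$. \qed

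\begin{prop}\label{caseB}
In case {\rm(B)}, $\zeta(\bar F)\leq d/3+1$.
\end{prop}

\proof
Let $V$ be the set of critical values of $F$. It is invariant under $\Gamma$. Over a non-preperiodic critical value of $\bar F$, the map $\pi$ is unramified, and all $|\Gamma|\geq2$ points of the fiber lie in $V$. So it suffices to show that $|V|\leq2d/3+2$.

Put $a=\deg X$ and $b=\deg Y$; both are at least $2$. If $a,b\geq3$, then $(a-3)(b-3)\geq0$ gives
$$|V|\leq2a+2b-4\leq2d/3+2.$$
If $a=2$, the deck involutions of $X$ and $X'$ generate a dihedral group of order at least $4$, whose quotient map is a right factor of $F$. If $b=2$, then $\C(X,X')/\C(F)$ is Galois with the Klein four-group as Galois group, and gives a left factor of $F$. In both cases the factor has degree at least $4$ and three critical values. Hence $|V|\leq3+(d/2-2)$. \qed

\medskip
The next proposition is the main step.

\begin{prop}\label{caseC}
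In case {\rm(C)}, $\zeta(\bar F)\leq d/3+1$.
\end{prop}

\proof
Here $F=f$. Write $x\equiv y$ if $\pi(f^j(x))=\pi(f^j(y))$ for large $j$. This is an equivalence relation, and $x\equiv y$ if and only if $f(x)\equiv f(y)$. By (\ref{C2}), $\sigma_0(x)\equiv x$ for all $x$. By (\ref{C1}), it follows that $R(z)\equiv S(z)$ for all $z$.

Call a critical point $c$ of $f$ {\bf last} if it is not preperiodic and no $f^i(c)$, $i\geq1$, is equivalent to a critical point. A critical point equivalent to a last one is last. A {\bf cluster} is an equivalence class of last critical points, and its {\bf weight} is the sum of their multiplicities $\deg_cf-1$. Let $\kappa$ be the number of clusters.

A non-preperiodic critical point of $\bar F$ is the image under $\pi$ of a critical point $c$ of $f$. If $c$ is not last, replace it by a critical point equivalent to some $f^i(c)$, $i\geq1$, and repeat. No point can recur, since it would be preperiodic. So every grand orbit counted by $\zeta(\bar F)$ contains the image of a cluster, and $\zeta(\bar F)\leq\kappa$.

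\medskip
{\em The total weight.} By (\ref{C1}), $(R,S)$ is the normalization of a component of the curve $\sigma_0(f(x))=f(y)$. At a point $(x,y)$ with $a=\deg_xf$ and $b=\deg_yf$, this curve has $\gcd(a,b)$ branches. If $(R(z),S(z))=(x,y)$, then, as in \cite[Section 2]{Ye},
\begin{equation}\label{local}
\deg_zR=\frac b{\gcd(a,b)},\qquad\deg_zS=\frac a{\gcd(a,b)}.
\end{equation}
In particular, if $R$ is critical at $z$, then $f$ is critical at $S(z)\equiv R(z)$. So no $f^i(c)$, with $c$ last and $i\geq1$, is a critical value of $R$.

Let $\Delta$ be the part of the ramification divisor of $f$ supported on last critical points. The divisor $\sum_{j=0}^{n-1}(f^j)^*\Delta$ is at most the ramification divisor of $f^n=R\circ H$. By what we just saw, $f^n$ maps its support to regular values of $R$. It is therefore at most the ramification divisor of $H$. Taking degrees gives
$$\frac{d^n-1}{d-1}\deg\Delta\leq\frac{2d^n}r-2<\frac{2(d^n-1)}r.$$
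Thus the total weight of the clusters satisfies
\begin{equation}\label{weight}
\deg\Delta<\frac{2(d-1)}r.
\end{equation}

\medskip
{\em The case $r\geq3$.} Let $\kappa_1$ be the number of clusters of weight $1$, and let $\{c\}$ be one of them. For $z\in R^{-1}(c)$, the point $S(z)$ is equivalent to $c$, so it equals $c$ or is not critical. In both cases $\deg_zR=1$ by (\ref{local}), so $R^{-1}(c)$ has $r$ points. The curve has at most two branches at $(c,c)$, so $S(z)=c$ for at most two of these points. At the others, $\deg_zS=2$. Counting critical points of $S$ gives $\kappa_1(r-2)\leq2r-2$.

Since $2\kappa-\kappa_1\leq\deg\Delta$, we have $\kappa<(d-1)/r+\kappa_1/2$. If $r=3$, then $\kappa_1\leq4$ and $\kappa<d/3+5/3$. As $r$ divides $d^n$, we have $3\mid d$, and so $\kappa\leq d/3+1$. If $r\geq4$, then $\kappa_1\leq3$ and $d\geq r\geq4$, so $\kappa<(d+5)/4\leq d/3+1$.

\medskip
{\em The case $r=2$.} Let $\delta$ be the sum, over all clusters, of $\max(0,3-\text{weight})$. By (\ref{weight}), $3\kappa-\delta\leq d-2$. So it suffices to prove $\delta\leq5$.

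Suppose that $f=W\circ T$. The points of a fiber $T^{-1}(x)$ are equivalent to each other, so the fiber meets at most one cluster. It contributes to that cluster the weight
\begin{equation}\label{fiber}
\deg T\cdot\deg_xW-|T^{-1}(x)|,
\end{equation}
which is at least $\deg T$ if $x$ is critical for $W$.

First assume that $f$ has a right factor $T$ of degree at least $3$ with at most three critical values. A cluster of weight at most $2$ can then meet only fibers over critical values of $T$. Since $T$ has at least four critical points counted with multiplicity, (\ref{fiber}) is at least $2$ for one of these fibers. So $\delta\leq2+2+1$.

Now assume that there is no such factor. The deck involutions of $R$ and $S$ are distinct, and both preserve $f\circ S=\sigma_0\circ f\circ R$. They generate a finite dihedral group, whose quotient map $Q=T_1\circ R=T_2\circ S$ has three critical values $x_1,x_2,x_3$. Writing $f\circ R=W\circ Q$, we get
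$$f=W\circ T_1=\sigma_0\circ W\circ T_2.$$
By our assumption, $\deg T_1=\deg T_2=2$. Also $T_1$ and $T_2$ have the same deck involution, since otherwise $f$ would have a dihedral quotient map of degree at least $4$ as a right factor. Hence, for some $\lambda\in PSL_2(\C)$,
$$T_2=\lambda\circ T_1,\qquad W=\sigma_0\circ W\circ\lambda.$$
As $Q$ is the quotient by a Klein four-group, we can number its critical values so that those of $T_1$ are $x_2,x_3$ and those of $T_2$ are $x_1,x_3$. Then $\lambda\{x_2,x_3\}=\{x_1,x_3\}$. In particular $\lambda$ is not the identity, and has at most two fixed points.

The map $\lambda$ permutes the critical points of $W$. Since $W(x)\equiv W(\lambda(x))$, the points of $T_1^{-1}(x)$ are equivalent to those of $T_1^{-1}(\lambda(x))$. So if $x$ is critical for $W$ and $\lambda(x)\neq x$, a cluster meeting $T_1^{-1}(x)$ has weight at least $4$. A cluster of weight at most $2$ therefore meets the fiber over $x_2$, over $x_3$, or over a fixed point of $\lambda$ that is critical for $W$. In the last case its weight is $2$.

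If $\lambda(x_3)=x_3$, there is at most one other fixed point, and $\delta\leq2+2+1$. Otherwise $\lambda(x_2)=x_3$. The fibers over $x_2$ and $x_3$ then meet at most one cluster between them, of weight at least $2$, and $\delta\leq1+1+1$. \qed

\medskip
{\bf Proof of Theorem \ref{mobius}.}
The first statement is Theorem \ref{indec}. By Theorem \ref{uniform}, a non-exceptional $f$ lies in $\cW_d$ exactly when some $g\in E_f$ of degree at most $N$ is not of the form $\sigma\circ f^n$ with $\sigma\in PSL_2(\C)$ and $n\geq0$. So $\cW_d$ is constructible.

The exceptional functions contribute dimension at most $4$. Let $f\in\cW_d$ be non-exceptional. In case (A),
$$t(\bar F)\leq t(\bar p)\leq2e-2\leq2\sqrt d-2\leq d/3+1,$$
where the last inequality is $(\sqrt d-3)^2\geq0$. In cases (B) and (C), the same bound for $t(\bar F)$ follows from (\ref{tzeta}) and Propositions \ref{caseB} and \ref{caseC}. By Lemma \ref{descent}, $t(f)\leq d/3+1$. So the point $f\in\Rat_d$ has transcendence degree at most $d/3+4$ over $\Q$. This proves $\dim\cW_d\leq d/3+4$. The example below gives equality when $6\mid d$. \qed

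\medskip
{\bf Example.} Following \cite[Section 3]{Ye}, take $T(z)=z^3-3z$, $R(z)=z+1/z$ and $S(z)=R(\omega z)$, where $\omega$ has order $3$. Then $T\circ R=T\circ S$. For $W\in\Rat_{d/6}$, put
$$f=R\circ W\circ T,\qquad g=S\circ W\circ T.$$
We have $f\circ g=f^2$, so $g\in M_f$ by (\ref{two}). Since $S$ is not invariant under $z\mapsto1/z$, the function $g$ is not of the form $\sigma\circ f$. Hence the map
$$(\alpha,W)\mapsto\alpha^{-1}\circ R\circ W\circ T\circ\alpha$$
sends $PSL_2(\C)\times\Rat_{d/6}$, which has dimension $d/3+4$, into $\cW_d$.

Its fibers are finite. Indeed, a given function has finitely many right factors up to M\"obius postcomposition, and $\alpha$ must carry the critical set of one of them to $\{1,-1,\infty\}$. This leaves finitely many $\alpha$, and each determines $W$ up to $W\mapsto1/W$.

\section{The set $\cB_d$}

It remains to count functions with M\"obius symmetries, which gives Theorems \ref{main} and \ref{quadratic}. If $f\circ\Sigma\subset\Sigma\circ f$ for a finite group $\Sigma\subset PSL_2(\C)$, then
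$$f\circ\sigma=\theta(\sigma)\circ f$$
defines an endomorphism $\theta$ of $\Sigma$. For large $j$, the element $\theta^j(\sigma)$ is periodic under $\theta$, so it commutes with an iterate of $f$. Hence $f^j\circ\sigma\in E_f$, and $\Sigma\subset\Sigma_f$ by (\ref{two}). Conversely, if (\ref{standard}) holds, then $\Sigma_f$ is finite and $f\circ\Sigma_f\subset\Sigma_f\circ f$. So for $d\geq3$,
\begin{equation}\label{union}
\cB_d=\cS_d\cup\cW_d.
\end{equation}

\medskip
{\bf Proof of Theorem \ref{main}.}
By Theorem \ref{uniform}, a non-exceptional $f$ lies in $\cB_d$ if and only if
$$\nu_1(f)+\cdots+\nu_N(f)>1+\lfloor\log_dN\rfloor,$$
where $\nu_k$ is as in the proof of Theorem \ref{families}. This is a Zariski closed condition among non-exceptional functions. The exceptional functions form a closed set contained in $\cB_d$. So $\cB_d$ is Zariski closed. For prime $d$ every function is indecomposable, and the last assertion follows from (\ref{union}) and Theorem \ref{mobius}.

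By Theorem \ref{mobius}, $\dim\cW_d<d+2$ for $d\geq4$, and $\dim\cW_3=3$. To treat $\cS_d$, we go through the pairs $(\Sigma,\theta)$. There are countably many up to conjugacy, so we may bound the dimension for each separately.

First, suppose that $\theta$ is not injective. Then $f$ is conjugate to $h(z^q)$ for some prime $q\mid d$ and $h\in\Rat_{d/q}$. All such functions lie in $\cS_d$. The subgroups of order $q$ in $PSL_2(\C)$ depend on two parameters, and each $f$ has finitely many deck transformations. So these functions form a set of dimension $2d/q+3$. This is $d+3$ for $q=2$, is $d+2$ for $q=d=3$, and is less than $d+2$ otherwise. From now on, $\theta$ is injective.

Second, suppose that $|\Sigma|=2$. Then $f$ is conjugate to an odd function, and all such functions lie in $\cS_d$. In an odd function $P/Q$, written in lowest terms, one of $P,Q$ is even and the other is odd. So the odd functions of degree $d$ form a set of dimension $d$. Since each $f$ commutes with finitely many involutions, their conjugates form a set of dimension $d+2$.

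Third, suppose that $\Sigma$ has a characteristic cyclic subgroup of order $q\geq3$. After conjugation, $f(\omega z)=\omega^af(z)$ with $\omega$ of order $q$ and $\omega^a\neq1$. The exponents in the numerator lie in one class modulo $q$, and those in the denominator lie in another. One of the exponents $0,1,2$ occurs in neither, so there are at most $d$ coefficients. The conjugates of these functions form a set of dimension at most $(d-1)+2$.

In all remaining cases, $\Sigma$ contains a Klein four-group $\{1,\rho_1,\rho_2,\rho_3\}$. The map $h\mapsto\theta(\rho_i)\circ h\circ\rho_i$ is induced by a linear involution $A_i$ of the $(2d+2)$-dimensional space of pairs of forms of degree $d$. Each $A_i$ has trace zero, because a matrix of $\theta(\rho_i)$ has trace zero. Both $A_1A_2$ and $A_2A_1$ are multiples of $A_3$. Since $f$ gives a common eigenvector, $A_1$ and $A_2$ commute. Their joint eigenspaces have dimension
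$$\tfrac14\operatorname{tr}\bigl((1\pm A_1)(1\pm A_2)\bigr)=(d+1)/2.$$
Projectivizing and allowing conjugation, we get dimension at most $(d-1)/2+3\leq d+1$.

So $\dim\cB_d=d+3$ for even $d$ and $\dim\cB_d=d+2$ for odd $d$. This dimension is reached only by the families listed in the theorem. \qed

\medskip
{\bf Proof of Theorem \ref{quadratic}.}
Both statements fail for exceptional $f$, so let $f$ be non-exceptional. By Theorem \ref{indec}, (\ref{standard}) holds. Thus $\theta$ is defined on $\Sigma_f$, with kernel $\{1,\sigma_f\}$, and the first statement says that $\theta(\Sigma_f)$ is trivial.

Place the critical points at $0$ and $\infty$, so that $\sigma_f(z)=-z$. Since $f$ is non-exceptional, its set $V$ of critical values is not $\{0,\infty\}$. The two critical values have the same image exactly when $\sigma_f$ interchanges them.

Suppose that $\theta(\Sigma_f)$ is nontrivial. Its elements preserve both $\{0,\infty\}$ and $V$. If one of them is $z\mapsto az$ with $a\neq1$, it must interchange the points of $V$, so $a=-1$ and the critical values have the same image. Otherwise $\theta(\Sigma_f)=\{1,\rho\}$ with $\rho\neq\sigma_f$. Then $\theta(\rho)\neq1$, so $\theta(\rho)=\rho$, and $\rho$ commutes with $f$.

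Conversely, a nontrivial M\"obius transformation commuting with $f$ lies in $\theta(\Sigma_f)$. If $\sigma_f$ interchanges the critical values, then the quadratic functions $\sigma_f\circ f$ and $f$ have the same critical values. Hence $\sigma_f\circ f=f\circ\rho$ for some $\rho\in PSL_2(\C)$. By (\ref{two}), $\rho\in\Sigma_f$, and $\theta(\rho)=\sigma_f\neq1$. \qed

\end{document}
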